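\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Power partitions, uniformly in the number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardy and Ramanujan announced an asymptotic formula for the number $p^k(n)$ of partitions of $n$ into $k$-th powers, and Wright and later Gafni obtained complete asymptotic expansions. We extend the expansion to the number $p^k(n,m)$ of such partitions with at most $m$ parts. For every $J$ we give a single formula with relative error $O(n^{-(J+1)/(k+1)})$, uniformly for all $m$ above a constant depending on $k$ and $J$. Gafni's theorem is the case $m=\infty$, while for fixed $m$ we obtain the Hardy-Littlewood formula in Waring's problem with lower order terms. The leading term is valid for all $m\ge5$ when $k=2$, and for all $m\ge k^2-k+O(\sqrt k)$ in general. We also treat partitions with exactly $m$ parts, and find the number of parts at which $p^k(n,m)$ becomes increasing in $n$.
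\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ be fixed. We write $p^k(n)$ for the number of ways to express $n$ as an unordered sum of positive $k$-th powers, and $p^k(n,m)$ for the number of these which have at most $m$ parts. Thus $p^k(n,m)$ counts the solutions of $n=x_1^k+\dots+x_m^k$ with $0\le x_1\le\dots\le x_m$, and it equals $p^k(n)$ when $m\ge n$. Its generating function is
$$\Psi(u,\tau):=\sum_{n,m\ge0}p^k(n,m)e^{-mu-n\tau}=\prod_{x=0}^\infty\big(1-e^{-u-\tau x^k}\big)^{-1}.$$

Hardy and Ramanujan \cite{HR} stated an asymptotic formula for $p^k(n)$ in 1918. Wright \cite{Wright} proved it in 1934, with an exponentially small relative error when the main term is written as a generalized Bessel function; see also Zagier \cite{Zagier}. Vaughan \cite{Squares}, for $k=2$, and Gafni \cite{Gafni}, for all $k$, derived complete expansions by the Hardy-Littlewood method. Shorter proofs and explicit coefficients are in \cite{TWL,OS}, and other sets of parts are treated in \cite{BMZ,DT,DR}. These results place no restriction on the number of parts.

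For ordinary partitions, Szekeres \cite{Szekeres} found asymptotic formulae which are uniform in the number of parts. For $k\ge2$ the question contains Waring's problem, and it has been studied in separate ranges. For fixed $m$ there is the Hardy-Littlewood formula for ordered representations. Vaughan and Wooley \cite{VW} added lower order terms to it, any number of them for even $k$ and up to $k$ of them for odd $k$. Fre\u{\i}man \cite{Freiman} considered ordered representations with a growing number of summands. For $m$ of the typical order $n^{k/(k+1)}$ there are the limit theorems of Haselgrove and Temperley \cite{HT}, Richmond \cite{Richmond}, and Goh and Hitczenko \cite{GH}. In between there are the saddle-point approximations of statistical mechanics \cite{AA,CLM}. We know of no published expansion which joins these ranges. Our purpose is to give one, with the full precision of Gafni's theorem throughout.

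Put $\kappa=1/k$, $\gamma=\Gamma(1+\kappa)$, $\nu=\pi/\sin(\pi\kappa)$, $\Lambda=\gamma\zeta(1+\kappa)$ and $L_s=L_s(z)=\sum_{j\ge1}z^jj^{-s}$. Given $n,m>0$, choose $0<z<1$ and $P>0$ so that
\begin{equation}\label{saddle}
m=\gamma PL_\kappa(z),\qquad n=\kappa\gamma P^{k+1}L_{1+\kappa}(z).
\end{equation}
The choice is unique, because $L_\kappa^2\le L_{\kappa-1}L_{1+\kappa}$ implies that $L_\kappa^{k+1}/L_{1+\kappa}$ increases from $0$ to $\infty$. Let
$$X=P^k,\qquad U=P(1-z)^\kappa,\qquad t=\kappa\nu U^{1-k},\qquad
\Delta=\kappa\gamma^2\big((1+\kappa)L_{\kappa-1}L_{1+\kappa}-\kappa L_\kappa^2\big).$$
The main term consists of a saddle-point approximation and two correction factors. The factor for small $m$ involves $\Gamma^*(x)=\Gamma(x)/(\sqrt{2\pi}\,x^{x-1/2}e^{-x})$. The factor for large $m$ involves
$$F(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{e^{tw}}{wD(w)}\,dw,\qquad D(w)=\prod_{x=1}^\infty\Big(1+\frac w{x^k}\Big).$$
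This is the distribution function of $\sum_{x\ge1}E_x/x^k$, where the $E_x$ are independent standard exponential variables, so $F(t)>0$ for $t>0$. We set
$$K(U)=\sqrt{\kappa(1-\kappa)\nu}\,(2\pi U)^{(1-k)/2}e^{(1-\kappa)\nu U}F(t).$$
For squares, $K(U)=\sum_{j\ge0}e^{-2\pi j(j+1)U}$. The main term is
$$M(n,m)=\frac{M_0\,K(U)}{\Gamma^*(m)\Gamma^*(m/k)},\qquad\text{where}\qquad
M_0=\frac{z^{-m}\exp((k+1)n/X)}{2\pi P^{k+1}\sqrt{(1-z)\Delta}}.$$

Finally, let $e(y)=e^{2\pi iy}$ and $S_k(q,a)=\sum_{x=1}^qe(ax^k/q)$. We say that a series
$$\sum_{q=1}^\infty\ \sum_{\substack{a=1\\(a,q)=1}}^q\beta(m,a/q)\,e(-an/q)$$
is of \emph{singular type} if the absolute values of its terms with $q\ge2$ have sum $O(e^{-cm})$ for some $c>0$. The choice $\beta=(S_k(q,a)/q)^m$ gives the singular series $\Sg_m(n)$ of Waring's problem.

\begin{theorem}\label{main}
There are a constant $m_k$ and functions $a_j,b_j,c_j$ $(j\ge1)$, depending only on $k$, with the following property. Let $J\ge0$, and let $n$ be sufficiently large in terms of $k$ and $J$. Then, uniformly for all integers $m\ge(J+1)m_k$,
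\begin{equation}\label{main result}
p^k(n,m)=M(n,m)\bigg(\Sg_m(n)+\sum_{j=1}^J\frac{a_j(m,n)+b_j(z)+c_j(U)}{P^j}+O\big(P^{-J-1}\big)\bigg).
\end{equation}
Here $a_j(m,n)$ is defined for $m\ge jm_k$, is of singular type, and is $O(1/m)$. The function $b_j$ is continuous on $[0,1]$, and $c_j$ is continuous on $[0,\infty)$ with $c_j(U)\ll(1+U)^{-1}$.
\end{theorem}

By (\ref{saddle}) we have $P\asymp\max\big(n^{1/(k+1)},(n/m)^{1/k}\big)$, so the error is always $O(n^{-(J+1)/(k+1)})$. Now fix $n$ and let $m\to\infty$. Then $z\to1$, $U\to0$ and $P\to P_\infty=(kn/\Lambda)^{1/(k+1)}$, and the identity (\ref{M large}) below turns (\ref{main result}) into
\begin{equation}\label{unrestricted}
p^k(n)=\frac{\exp((1+\kappa)\Lambda P_\infty)}{(2\pi)^{\frac{k+1}2}\sqrt{\kappa(1+\kappa)\Lambda}\;P_\infty^{\frac{3k+1}2}}
\bigg(1+\sum_{j=1}^J\frac{b_j(1)+c_j(0)}{P_\infty^j}+O\big(P_\infty^{-J-1}\big)\bigg).
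\end{equation}
This is Theorem 1 of \cite{Gafni}, in the equivalent form given in \cite{TWL}. At the other extreme, if $m$ is fixed and $n\to\infty$, then $M(n,m)$ is asymptotic to
$$H=\frac{\gamma^mn^{m/k-1}}{m!\,\Gamma(m/k)},$$
and (\ref{main result}) is an expansion of Vaughan-Wooley type for unordered representations.

The proof produces the coefficients, as we illustrate in Section \ref{coefficients}. In particular $b_1(1)+c_1(0)\ne0$, so the uniform error $O(n^{-1/(k+1)})$ in the case $J=0$ is best possible.

Partitions with exactly $m$ parts have an expansion of the same kind. It holds even when they form an exponentially small proportion of all partitions, so it cannot be read off from Theorem \ref{main} by subtraction.

\begin{theorem}\label{exact}
The number of partitions of $n+m$ into exactly $m$ positive $k$-th powers is
$$\frac{e^tF'(t)}{XF(t)}\,M(n,m)\bigg(\Sg_m(n+m)+\sum_{j=1}^J\frac{\tilde a_j(m,n)+\tilde b_j(z)+\tilde c_j(U)}{P^j}+O\big(P^{-J-1}\big)\bigg).$$
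The range of uniformity and the properties of the coefficients are as in Theorem \ref{main}.
\end{theorem}

For the leading term, the lower bound on $m$ is only the one imposed by Waring's problem.

\begin{corollary}\label{waring}
Suppose that $s\ge2k$ and that $\int_0^1|\sum_{x\le N}e(\Theta x^k)|^s\,d\Theta\ll N^{s-k+\varepsilon}$ for every $\varepsilon>0$. Then there is $\delta>0$ such that, for large $n$ and uniformly for all integers $m>s$,
$$p^k(n,m)=M(n,m)\big(\Sg_m(n)+O(n^{-\delta})\big).$$
\end{corollary}

The hypothesis holds with $s=2^k$ by Hua's lemma \cite[Lemma 2.5]{Vaughan}, and with some $s=k^2-k+O(\sqrt k)$ by \cite[\S14]{Wooley}. In particular, for squares we may take every $m\ge5$. One expects the formula to hold for smaller $m$ when $k\ge3$, but we do not improve the number of variables in Waring's problem itself.

Gafni also showed that $p^k(n+1)-p^k(n)\sim p^k(n)/P_\infty^k$. We determine how many parts must be allowed for this to persist. Let
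$$\varrho=\max_{q\ge2,\ (a,q)=1}|S_k(q,a)|/q.$$
Lemma 1 of \cite{Gafni} states that $\varrho<1$.

\begin{corollary}\label{difference}
Let $m,n\to\infty$ and fix $\varepsilon>0$. If $m\ge\log n/\log(1/\varrho)$, then
$$p^k(n+1,m)-p^k(n,m)\sim p^k(n,m)/X.$$
If $m\le(1-\varepsilon)\log n/\log(1/\varrho)$, then $p^k(n'+1,m)<p^k(n',m)$ for some $n'=n+O(1)$.
\end{corollary}

For squares $\varrho=2^{-1/2}$, and the threshold is $2\log_2n$.

We close this section with notation. Implied constants, and the positive constants $c$ and $C$, may depend on $k$ and on other fixed parameters, but never on $n$ or $m$. We always take $P$ large. Write
$$\alpha=-\log z,\qquad\omega=1-z,\qquad\xi=\omega^\kappa=U/P,\qquad v=m/P,\qquad V=zU,$$
and let $\theta(\tau)=\sum_{x\ge0}e^{-\tau x^k}$. Since $\varrho<1$ and $S_k(q,a)\ll q^{1-\kappa}$ \cite[Theorem 4.2]{Vaughan}, there is $\delta_k>0$ with
\begin{equation}\label{gauss}
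|S_k(q,a)|\le q^{1-\delta_k}\qquad\text{whenever }(a,q)=1.
\end{equation}

Let $\cA$ be the algebra of continuous functions of $z\in[0,1]$ which are convergent power series in $z$ near $z=0$, and in $\xi$ near $z=1$. It contains the reciprocal of each of its positive members. Lindel\"of's expansion \cite[(25.12.12)]{DLMF} states that
\begin{equation}\label{lindelof}
L_s(e^{-\alpha})=\Gamma(1-s)\alpha^{s-1}+\sum_{j\ge0}\zeta(s-j)\frac{(-\alpha)^j}{j!}\qquad(0<\alpha<2\pi,\ s\ne1,2,\dots).
\end{equation}
Hence $L_{1+\kappa}/z$ and the functions $\widetilde L_\rho=z^{-1}\omega^\rho L_{1-\rho}$, for $\rho=\kappa,2\kappa,\dots$, are positive members of $\cA$. Since
\begin{equation}\label{V}
V/U=z\in\cA,\qquad V/m=\omega/(\gamma\widetilde L_{1-\kappa})\in\cA,
\end{equation}
we have $V\asymp\min(m,U)$.

\section{Auxiliary Lemmas}

Lemma \ref{near origin} describes $\Psi$ near $\tau=0$, first for use when $u$ is much larger than $\tau$ and then for use when $u$ is small. Lemma \ref{weyl} bounds $\theta$ on the whole circle, and Lemma \ref{tails} turns this into a bound for $\Psi$ away from the saddle point. Let $\mathcal S$ be the sector $|\arg\tau|\le\pi/4$.

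\begin{lemma}\label{near origin}
Fix $N\ge1$, and let $\tau\in\mathcal S$ be small.

{\rm(a)} There are constants $e_l$, with $e_{-1}=\gamma$ and $e_0=\frac12$, such that for $\Re u=\alpha$,
$$\log\Psi(u,\tau)=\sum_{-1\le l<N}e_l\tau^{l\kappa}L_{1-l\kappa}(e^{-u})+O\big(|\tau|^{N\kappa}L_{1-N\kappa}(z)\big).$$

{\rm(b)} There are holomorphic functions $g_l$, with $g_{-1}(0)=\Lambda$ and $g_0(0)=0$, such that for $|u|\le1$,
$$\Psi(u,\tau)=\frac{(2\pi)^{-k/2}\tau^{1/2}}{uD(u/\tau)}\exp\bigg(\sum_{-1\le l<N}g_l(u)\tau^{l\kappa}+O\big(|\tau|^{N\kappa}\big)\bigg).$$
\end{lemma}

\begin{proof}
Let $\psi$ be holomorphic near $\mathcal S\cup\{0\}$, with $\psi^{(r)}(y)\ll_r(1+|y|)^{-r-1}$ on $\mathcal S$. The $r$-th derivative of $x\mapsto\psi(\tau x^k)$ has $L^1$ norm $O(|\tau|^{(r-1)\kappa})$ on $[0,\infty)$. The Euler-Maclaurin formula, followed by a rotation of the ray of integration, gives for $|\tau|\le1$
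\begin{equation}\label{EM}
\sum_{x\ge1}\psi(\tau x^k)=\tau^{-\kappa}\int_0^\infty\psi(x^k)\,dx+\sum_{0\le l<N}\zeta(-kl)\frac{\psi^{(l)}(0)}{l!}\tau^l+O(|\tau|^N).
\end{equation}
Taking $\psi(y)=e^{-y}$, we obtain $\theta(\tau)=\sum_{-1\le l<N}e_l\tau^{l\kappa}+O(|\tau|^{N\kappa})$. This is trivially true also for $\tau\in\mathcal S$ with $|\tau|\ge1$. Part (a) follows on substituting it in $\log\Psi=\sum_{j\ge1}j^{-1}e^{-ju}\theta(j\tau)$.

For (b), let $\chi(y)=\log(y/(1-e^{-y}))$ and $\psi(y)=\chi(u+y)-\chi(y)$. Since $\chi'(y)=1/y-1/(e^y-1)$, the hypotheses of (\ref{EM}) hold uniformly for $|u|\le1$. The resulting coefficients are holomorphic in $u$ and vanish at $u=0$. Moreover
$$\Psi(u,\tau)=\frac{e^{\chi(u)}}{uD(u/\tau)}\exp\Big(\sum_{x\ge1}\psi(\tau x^k)\Big)\prod_{x\ge1}\big(1-e^{-\tau x^k}\big)^{-1}.$$
By \cite[Lemma 2]{Gafni} or \cite[Proposition 2.2]{OS}, the last product has logarithm
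$$\Lambda\tau^{-\kappa}+\tfrac12\log\big(\tau/(2\pi)^k\big)+\tfrac12\zeta(-k)\tau+O(|\tau|^N),$$
and (b) follows.
\end{proof}

\begin{lemma}\label{weyl}
Let $\sigma=2^{-k}$. For every real $\Theta$ there is a reduced fraction $a/q$ such that
$$\frac{|\theta(1/X-2\pi i\Theta)|}{\gamma P}\le\frac{|S_k(q,a)|}q\big(1+4\pi^2X^2(\Theta-a/q)^2\big)^{-\kappa/2}+O(P^{-\sigma}).$$
\end{lemma}

\begin{proof}
Choose $q\le P^{k-1}$ so that $\lambda=\Theta-a/q$ satisfies $q|\lambda|\le P^{1-k}$. As in \cite{Gafni}, we start from
$$\theta(1/X-2\pi i\Theta)=1+\int_0^\infty\frac{ky^{k-1}}Xe^{-y^k/X}\sum_{1\le x\le y}e(\Theta x^k)\,dy.$$
By Weyl's inequality \cite[Lemma 2.4]{Vaughan}, the sum is $\ll y^{1+\varepsilon}(q^{-1}+y^{-1}+qy^{-k})^{2\sigma}$. So if $q>P$, the integral is $O(P^{1-\sigma})$. By \cite[Theorem 4.1]{Vaughan}, the sum is also
$$q^{-1}S_k(q,a)\int_0^ye(\lambda x^k)\,dx+O\big(q^{1/2+\varepsilon}(1+y^k|\lambda|)^{1/2}\big).$$
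So if $q\le P$, the integral is $\gamma q^{-1}S_k(q,a)(1/X-2\pi i\lambda)^{-\kappa}+O(P^{1/2+\varepsilon})$.
\end{proof}

The next lemma is a two-variable form of \cite[Lemma 2.3]{TWL}. Let $\Psi^+(u,\tau)=(1-e^{-u})\Psi(u,\tau)$ be the product over $x\ge1$.

\begin{lemma}\label{tails}
Let $u_0\ge-1/(2X)$ and $|\phi|,|\vartheta|\le\pi$, and put
$$E=|\Psi^+(u_0+i\phi,1/X+i\vartheta)|\big/\Psi^+(u_0,1/X).$$

{\rm(a)} We have $E\le\exp\big(-ce^{-u_0}P\min(1,X^2\vartheta^2)\big)$.

{\rm(b)} If $4\le T\le P$, $1-e^{-u_0}\le T^k/X$ and $T^k|\vartheta|\le|\phi|/2$, then
$$E\le\exp\big(-ce^{-u_0}T\min(1,X^2\phi^2T^{-2k})\big).$$
\end{lemma}

\begin{proof}
Let $\theta^+=\theta-1$ and $\tau=1/X+i\vartheta$. Keeping only $j=1$ in a sum of non-negative terms, we have
$$-\log E=\sum_{j,x\ge1}\frac{e^{-j(u_0+x^k/X)}}j\big(1-\cos j(\phi+\vartheta x^k)\big)\ge e^{-u_0}\big(\theta^+(1/X)-|\theta^+(\tau)|\big).$$
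Here $\theta^+(1/X)=\gamma P+O(1)$. If $X|\vartheta|\ge1$, then Lemma \ref{weyl} and (\ref{gauss}) give $|\theta^+(\tau)|\le(1-c)\gamma P$. If $X|\vartheta|\le1$, then
$$\theta^+(1/X)^2-|\theta^+(\tau)|^2\gg\sum_{2\le x,y\le P}\big(1-\cos\vartheta(x^k-y^k)\big)\gg P^2X^2\vartheta^2.$$
This proves (a).

The factor of $E$ belonging to $x$ is
$$\bigg(1+\frac{4r\sin^2\frac12(\phi+\vartheta x^k)}{(1-r)^2}\bigg)^{-1/2},\qquad r=e^{-u_0-x^k/X}.$$
For $2\le x\le T$, the hypotheses of (b) give $r\asymp e^{-u_0}$, $1-r\ll T^k/X$ and $|\phi|/2\le|\phi+\vartheta x^k|\le3\pi/2$. Each of these factors is therefore at most $\exp(-ce^{-u_0}\min(1,X^2\phi^2T^{-2k}))$, and the others are at most $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By orthogonality,
\begin{equation}\label{cauchy}
p^k(n,m)=\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi\Psi(u,\tau)e^{mu+n\tau}\,d\phi\,d\vartheta,\qquad u=\alpha+i\phi,\quad\tau=1/X+i\vartheta.
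\end{equation}
We use (\ref{cauchy}) to define $p^k(n,m)$ for all real $n,m>0$. Then every pair $0<U<P$ can occur.

We shall find three expansions: one when $m$ and $U$ are both large, one when $U$ is small, and one when $m$ is small. The last two lose powers of $U$ and of $m$. We remove these losses by comparing the expansions where their ranges overlap, and then combine them. This last step follows the idea of a composite expansion in the method of matched asymptotics \cite{VD}.

\begin{lemma}\label{middle}
There are $r_j^*\in\cA$, with $r_0^*=1$, such that for fixed $N$ and $\delta>0$, and all real $n,m$ with $V\ge P^\delta$,
$$p^k(n,m)=M_0\Big(\sum_{j<N}r_j^*(z)V^{-j}+O(V^{-N})\Big).$$
\end{lemma}

\begin{proof}
Let $W=zP=V/\xi$, and substitute
$$u=\alpha+i\omega y_1V^{-1/2},\qquad\tau=(1+iy_2W^{-1/2})/X.$$
Consider the box $|y_1|\le2V^{1/8}$, $|y_2|\le V^{1/8}$. Outside it we have $E\le\exp(-cV^{1/4})$. This follows from Lemma \ref{tails}(a) when $|y_2|>V^{1/8}$, and from Lemma \ref{tails}(b) with $T=U$ otherwise. Also $|\Psi(u,\tau)|\le E\,\Psi(\alpha,1/X)$, and Lemma \ref{near origin}(a) with $\omega\ge1/X$ gives $\Psi(\alpha,1/X)e^{m\alpha+n/X}\ll P^CM_0$. Thus only the box matters.

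In the box we use Lemma \ref{near origin}(a), whose error term is $O(V^{-N})$, and expand each term about $(\alpha,1/X)$. If $l\kappa+r>0$, the coefficient of $(iy_1)^r(iy_2)^s$ in the $l$-th term is a constant multiple of
$$P^{-l}L_{1-l\kappa-r}\,\omega^rV^{-r/2}W^{-s/2}=z^{l+1}\widetilde L_{l\kappa+r}\,\xi^{s/2}\,V^{-l-(r+s)/2}.$$
For $l=-1$ and $r=0$ it is a constant multiple of $(L_{1+\kappa}/z)\xi^{s/2-1}V^{1-s/2}$. For $l=r=0$ there is only the constant term $-\frac12\log\omega$. By (\ref{saddle}), the linear terms with $l=-1$ cancel those of $mu+n\tau$. The Taylor remainders satisfy the same bounds as the corresponding terms, because $|L_s(e^{-u})|\le L_s(z)$ and $|\tau|\asymp1/X$. Hence the integrand is
$$\frac{z^{-m}e^{(k+1)n/X}}{\sqrt\omega}\exp\bigg(-\frac{\mathcal Q}2+\sum_{1\le h<2N}\frac{\Pi_h(iy_1,iy_2)}{V^{h/2}}+O\Big(\frac{(1+|y_1|+|y_2|)^{2N+2}}{V^N}\Big)\bigg),$$
where
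$$\mathcal Q=\gamma\big(\widetilde L_{2-\kappa}\,y_1^2+2\kappa\xi^{1/2}\widetilde L_{1-\kappa}\,y_1y_2+\kappa(1+\kappa)z^{-1}L_{1+\kappa}\,y_2^2\big).$$
The polynomial $\Pi_h$ has degree at most $h+2$ and the same parity as $h$. Its coefficient of $(iy_1)^r(iy_2)^s$ lies in $\cA$ for even $s$, and in $\xi^{1/2}\cA$ for odd $s$. Since $L_\kappa^2\le L_{\kappa-1}L_{1+\kappa}$,
\begin{equation}\label{det}
\det\mathcal Q=z^{-2}\omega^{2-\kappa}\Delta\ge\kappa\gamma^2\widetilde L_{2-\kappa}L_{1+\kappa}/z\gg1.
\end{equation}
So $\det\mathcal Q$ is a positive member of $\cA$, and $\mathcal Q$ is positive definite uniformly in $z$.

The sum over $h$ is bounded in the box. We expand its exponential in powers of $V^{-1/2}$, with remainder $O(V^{-N}(1+|y_1|+|y_2|)^C)$, and extend the Gaussian integrals to $\mathbb R^2$. The Jacobian is $\omega^{1-\kappa/2}/(zP^{k+1})$, so the leading term is $M_0$. The covariance matrix has its diagonal entries in $\cA$ and its other entries in $\xi^{1/2}\cA$. Therefore the Gaussian moment of $y_1^ry_2^s$ vanishes for odd $r+s$, and otherwise lies in $\cA$ or $\xi^{1/2}\cA$ according as $s$ is even or odd. Only integral powers of $V$ survive, and their coefficients lie in $\cA$.
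\end{proof}

To state the other two expansions, let $Y$ stand for $U$ or $m$. We call a quantity $R$ \emph{tame in $Y$}, with coefficients $R_0,R_1,\dots$, if for every $I\ge1$ there is $C$ such that $R_i\ll(1+Y)^C$ for $i<I$ and
$$R=\sum_{i<I}R_iP^{-i}+O\big((1+Y)^CP^{-I}\big)\qquad\text{whenever }P\ge C(1+Y)^C.$$
When $Y=U$, the $R_i$ are to be continuous functions of $U\ge0$; here $n,m$ are real if $U\ge1$ and are integers otherwise. When $Y=m$, the $R_i$ are to be of singular type; here $n,m$ are integers with $m\ge Im_k/2$, where $m_k$ is a large constant.

Taylor's theorem shows that an analytic function of $\xi=U/P$ at $0$ is tame in $U$, and an analytic function of $v=m/P$ at $0$ is tame in $m$. So are $\exp(U\xi h(\xi))$ and $\exp(mvh(v))$ respectively, if $h$ is analytic at $0$. In all these cases the coefficients are polynomials in $Y$, and multiplication by such a quantity preserves tameness. Note that $z$ is analytic in $v$ at $0$, and that $1/v$ is analytic in $\xi$ at $0$. Below, $h_1,\dots,h_6$ denote functions analytic at $0$.

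\begin{lemma}\label{many}
As $U\to\infty$, the function $K(U)$ has an asymptotic expansion $1+\sum_{j\ge1}d_jU^{-j}$. The quotient $p^k(n,m)/(M_0K(U))$ is tame in $U$, with leading coefficient $1$.
\end{lemma}

\begin{proof}
Let $A=\kappa(1+\kappa)\Lambda$. By (\ref{saddle}) and (\ref{lindelof}), for small $\xi$ we have
$$n/X=\kappa\Lambda P+Uh_1(\xi),\qquad m/X=t+P^{1-k}h_2(\xi),$$
$$m\alpha+kn/X=\Lambda P-(1-\kappa)\nu U+U\xi^kh_3(\xi).$$
The determinant in (\ref{det}) equals $A\kappa(1-\kappa)\nu$ at $z=1$. It follows that
\begin{equation}\label{M large}
M_0K(U)=M_1F(t)\exp\big(U\xi^kh_3(\xi)+\xi h_4(\xi)\big),\qquad
M_1=\frac{e^{n/X+\Lambda P}}{(2\pi)^{\frac{k+1}2}A^{\frac12}P^{\frac{3k+1}2}}.
\end{equation}

In this range the saddle point is close to the poles of $\Psi$, so we keep those poles exactly (compare \cite{HT,HK}). Let $T=P^{1/(8k)}$. We may assume that $1+U\le T^{1/2}$. Substitute
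$$u=w/X,\qquad\tau=s/X,\qquad s=1+iyP^{-1/2}.$$
If $U\ge1$, let $\mathcal C$ be the line $\Re w=\alpha X=U^k(1+O(\xi^k))$. If $U<1$, let $\mathcal C$ consist of the line $\Re w=-\frac12$ and the positively oriented circle $|w|=1/(2+2t)$. In both cases we may integrate in (\ref{cauchy}) over the part of $\mathcal C$ with $|\Im w|\le\pi X$. Indeed, in the second case $m$ is an integer, so the integrand is periodic in $u$, and the only pole crossed is $u=0$.

For $w\ge0$, comparison with an integral gives $\log D(w)\ge\nu w^\kappa-\log(1+w)-k$. Hence on $\mathcal C$ we have
\begin{equation}\label{size}
e^{t\Re w}/D(\Re w)\ll(1+U)^C\Omega,\qquad\text{where }\Omega=e^{-(1-\kappa)\nu U}.
\end{equation}
Every factor of $|D(w)|/D(\Re w)$ is at least $1$, and the first $N+2$ factors have product $\gg(1+|w|)^{N+2}(1+U)^{-C}$. So for every $N$ there is $C$ with
\begin{equation}\label{moments}
\int_{\mathcal C}(1+|w|)^N\bigg|\frac{e^{tw}\,dw}{wD(w)}\bigg|\ll(1+U)^C\Omega.
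\end{equation}

If $|y|>T$ or $|\Im w|>T^k$, then Lemma \ref{tails} gives $E\le e^{-cT}$. By Lemma \ref{near origin}(b) and (\ref{size}),
$$|\Psi(u,\tau)e^{mu+n\tau}\,du|\ll E\,e^{n/X+\Lambda P}(1+U)^C\Omega\,|dw/w|,$$
and the integral of $|dw/w|$ is $O(\log X)$. This region therefore contributes $O(M_1\Omega P^{-I})$ for every $I$.

In the remaining region $Z:=1+U+|w|+|y|\ll P^{1/8}$. By Lemma \ref{near origin}(b),
$$\Psi(u,\tau)e^{mu+n\tau}\,du=\frac{e^{n/X+\Lambda P}}{(2\pi)^{k/2}X^{1/2}}\,e^{-Ay^2/2}\,\mathcal G\,\big(1+O(P^{-I})\big)\frac{e^{tw}\,dw}{wD(w)},$$
where $\mathcal G=s^{1/2}e^{\mathcal E}D(w)/D(w/s)$ and
\begin{align*}
\mathcal E={}&Uh_1(\xi)(s-1)+P^{1-k}h_2(\xi)w+\Lambda P\Big(s^{-\kappa}-1+\kappa(s-1)-\tfrac{\kappa(1+\kappa)}2(s-1)^2\Big)\\
&+P\big(g_{-1}(w/X)-\Lambda\big)s^{-\kappa}+\sum_{0\le l<I}g_l(w/X)P^{-l}s^{l\kappa}.
\end{align*}
Fix $U,w,y$ and regard $\mathcal G$ as a function of $\eta=P^{-1/2}$. It equals $1$ at $\eta=0$, and it is holomorphic and bounded for $|\eta|\le cZ^{-3}$. For $\mathcal E$ this is seen term by term. For the quotient it follows from
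$$\frac{D(w/s)}{D(w)}=\prod_{x\ge1}\Big(1+\frac{w(1/s-1)}{x^k+w}\Big),\qquad|x^k+w|\ge x^k/2.$$
So the coefficient of $\eta^h$ in $\mathcal G$ is $O(Z^{3h})$, and the remainder after $2I$ terms is $O(Z^{6I}P^{-I})$. That coefficient is a finite linear combination of terms
$$U^{j}y^{j'}w^rD(w)(-w\partial_w)^lD(w)^{-1},\qquad j'\equiv h\pmod2.$$

By (\ref{moments}) we may bound the remainder, and then extend the integrals to $y\in\mathbb R$ and $w\in\mathcal C$. The odd powers of $\eta$ disappear, and integration by parts gives
$$\frac1{2\pi i}\int_{\mathcal C}w^{r-1}e^{tw}(-w\partial_w)^lD(w)^{-1}\,dw=\partial_t^r(t\partial_t)^lF(t).$$
We conclude that
\begin{equation}\label{inner}
p^k(n,m)=M_1\Big(F(t)+\sum_{1\le i<I}F_i(U)P^{-i}+O\big((1+U)^C\Omega P^{-I}\big)\Big).
\end{equation}
Here $F_i$ is a linear combination of functions $U^j\partial_t^r(t\partial_t)^lF(t)$, and $F$ and the $F_i$ are $O((1+U)^C\Omega)$. Moving the line of integration to $\Re w=-\frac12$ shows that $F-1$ and its derivatives are $O(e^{-t/2})$. Thus $F_i$ is continuous at $U=0$.

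For large $U$, take $P=U^\ell$ with $\ell$ large. Then (\ref{M large}) and (\ref{inner}) give $p^k(n,m)/M_0=K(U)+O(U^{C-\ell})$, with $C$ independent of $\ell$. Lemma \ref{middle} gives
$$p^k(n,m)/M_0=\sum_{j<N}r_j^*(1)U^{-j}+O(U^{-N}+U^{1-\ell}).$$
This proves the first assertion. In particular $K(U)\to1$. Since $F$ is positive and increasing, it follows that $F(t)\gg\Omega$ for all $U$. Dividing (\ref{inner}) by (\ref{M large}) proves the second assertion.
\end{proof}

\begin{lemma}\label{few}
The quotient $p^k(n,m)/M(n,m)$ is tame in $m$, with leading coefficient $\Sg_m(n)$.
\end{lemma}

\begin{proof}
Let $h_0=L_{1+\kappa}/L_\kappa=1+O(v)$, so that $n/X=\kappa mh_0$. The definitions give
$$H\,\Gamma^*(m)\Gamma^*(\kappa m)=\frac{\sqrt\kappa}{2\pi n}\Big(\frac{e^{1+\kappa}h_0^\kappa}{L_\kappa}\Big)^m,\qquad
M_0=\frac{\kappa\gamma L_{1+\kappa}}{2\pi n\sqrt{\omega\Delta}}\Big(\frac{e^{(1+\kappa)h_0}}z\Big)^m.$$
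Hence
\begin{equation}\label{M small}
M(n,m)=H\,K(U)\exp\big(mvh_5(v)+vh_6(v)\big).
\end{equation}
Since $1/U=P^{-1}(1-z)^{-\kappa}$, Lemma \ref{many} shows that $H/M(n,m)$ is tame in $m$, with polynomial coefficients of which the first is $1$. So it suffices to treat $p^k(n,m)/H$.

Fix $I$, and put $N=I+k$ and $H_0=(\gamma P)^me^{n/X}/m!$. We may assume that $P\ge m^4$. Stirling's formula then gives $H_0\ll mXH$, so errors $O(H_0m^CP^{-N})$ are acceptable. Each lower bound for $m$ needed below is $O_k(N)$, and therefore holds if $m_k$ is large enough in terms of $k$.

Counting the orbits of the symmetric group by Burnside's lemma, we have
$$p^k(n,m)=\frac1{m!}\int_0^1\sum_{\pi\in\mathrm{Sym}(m)}\ \prod_{\text{cycles }\mathfrak c\text{ of }\pi}\theta(|\mathfrak c|\tau)\;e^{n\tau}\,d\Theta,\qquad\tau=1/X-2\pi i\Theta.$$
A permutation with $m-d$ cycles is a product of $d$ transpositions. There are at most $m^{2d}$ of them, and each has at least $m-2d$ fixed points. Since $|\theta(j\tau)|\le\gamma P+O(1)$, those with $d\ge2N$ contribute $O(H_0(m^2/P)^{2N})$. From now on $d<2N$.

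Let $Q=P^\sigma\le P^{1/4}$. The major arcs are the disjoint intervals $|\Theta-a/q|\le Q/X$ modulo $1$, with $q\le Q$ and $(a,q)=1$. Elsewhere Lemma \ref{weyl} gives $|\theta(\tau)|\le\gamma PQ^{-\kappa/2}$. So the minor arcs contribute $O(H_0m^{4N}Q^{-\kappa(m-4N)/2})$, which is acceptable.

On a major arc write $\Theta=a/q+\lambda$ and $\tau_0=1/X-2\pi i\lambda$, and note that $q|\tau_0|^\kappa\ll P^{-1/2}$. Following \cite{VW}, we apply the Euler-Maclaurin formula in residue classes. For $j\le2N$, $0\le b<q$ and $\psi(x)=e^{-j\tau_0x^k}$, it gives
$$\sum_{x\ge0}\psi(b+qx)=\frac{\gamma(j\tau_0)^{-\kappa}}q-\sum_{i=1}^r\frac{q^{i-1}}{i!}B_i\Big(\frac bq\Big)\psi^{(i-1)}(0)+O\big(q^{r-1}P(Q/P)^r\big),$$
where $B_i$ is the Bernoulli polynomial. The derivative $\psi^{(i-1)}(0)$ is a constant multiple of $\tau_0^{(i-1)\kappa}$. Take $r=2N+2$, multiply by $e(jab^k/q)$ and sum over $b$. We obtain
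\begin{equation}\label{major}
\theta(j\tau)=\gamma\tau_0^{-\kappa}\Big(\sum_{i<2N}f_i(j,a/q)\tau_0^{i\kappa}+O(P^{-N})\Big),\qquad f_0=\frac{S_k(q,ja)}{j^\kappa q},\quad f_i\ll q^i.
\end{equation}

A product of at most $m$ polynomials $\sum_if_iy^i$ is bounded for $|y|\le1/(mq)$, because $|f_0|\le1$. By Cauchy's estimate, the sum over the permutations with $d<2N$ is therefore
$$(\gamma\tau_0^{-\kappa})^m\Big(\sum_{i<2N}\beta_i(m,a/q)\tau_0^{i\kappa}+O(m^CP^{-N})\Big).$$
The $\beta_i$ do not depend on $N$, and $\beta_0=(S_k(q,a)/q)^m$. A term of $\beta_i$ comes from a permutation with $d\le i$ and uses at most $i-d$ factors other than $f_0$. Thus at least $m-2i$ of its factors equal $S_k(q,a)/q$, and
\begin{equation}\label{beta}
\beta_i(m,a/q)\ll m^{2i}q^i|S_k(q,a)/q|^{m-2i}.
\end{equation}
By (\ref{gauss}), the series $\Sg_{m,i}(n)=\sum_q\sum_a\beta_i(m,a/q)e(-an/q)$ is of singular type and is $O(m^{2i})$. Its terms with $q>Q$ contribute $O(m^{2i}Q^{-\delta_km/2})$.

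For $s=\kappa(m-i)$ we have $\int_{\mathbb R}\tau_0^{-s}e^{n\tau_0}\,d\lambda=n^{s-1}/\Gamma(s)$. This integral is $O(e^{n/X}P^m)$, and the part with $|\lambda|>Q/X$ is $O(e^{n/X}P^mQ^{1-s})$. So we may complete both the integrals and the series, and
\begin{equation}\label{few expansion}
p^k(n,m)=\frac{\gamma^m}{m!}\sum_{i<2N}\Sg_{m,i}(n)\frac{n^{\kappa(m-i)-1}}{\Gamma(\kappa(m-i))}+O(Hm^CP^{-I}).
\end{equation}
Divide by $H$ and substitute $n^{-\kappa}=P^{-1}(\kappa mh_0)^{-\kappa}$. The lemma follows.
\end{proof}

We can now combine the three expansions. Let $R=p^k(n,m)/M(n,m)$. By Lemma \ref{few}, $R$ is tame in $m$. By Lemma \ref{many} and Stirling's series in $1/m=P^{-1}v^{-1}$, it is tame in $U$ with leading coefficient $1$. By Lemma \ref{middle}, (\ref{V}), and the expansions of $K$ and $\Gamma^*$, there are $r_j\in\cA$ with $r_0=1$ such that
\begin{equation}\label{outer}
R=\Sigma_N+O(V^{-N})\quad\text{for }V\ge P^\delta,\qquad\text{where }\Sigma_N=\sum_{j<N}r_j(z)(z\xi P)^{-j}.
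\end{equation}

The function $r_j(z\xi)^{-j}$ has a pole of order at most $j$ in $v$ at $z=0$, and in $\xi$ at $z=1$. Removing the principal parts defines $b_j\in\cA$:
\begin{equation}\label{fractions}
r_j(z)(z\xi)^{-j}=b_j(z)+\sum_{l=1}^j\big(\lambda_{j,l}v^{-l}+\mu_{j,l}\xi^{-l}\big).
\end{equation}
Since $v=m/P$ and $\xi=U/P$, we obtain $\Sigma_N=\sum_{i<N}(a_i^N+b_i+c_i^N)P^{-i}$, where
$$a_i^N=\sum_{1\le l<N-i}\lambda_{i+l,l}\,m^{-l},\qquad c_i^N=\sum_{1\le l<N-i}\mu_{i+l,l}\,U^{-l}.$$
Consider
\begin{align*}
R'_N&=R-\sum_{i<N}(b_i+c_i^N)P^{-i}=R-\sum_{j<N}\Big(b_j+\sum_l\mu_{j,l}\xi^{-l}\Big)P^{-j},\\
R''_N&=R-\sum_{i<N}(a_i^N+b_i)P^{-i}=R-\sum_{j<N}\Big(b_j+\sum_l\lambda_{j,l}v^{-l}\Big)P^{-j}.
\end{align*}
The brackets on the right are analytic at $v=0$ in the first line, and at $\xi=0$ in the second. So $R'_N$ is tame in $m$, $R''_N$ is tame in $U$, and their $i$-th coefficients are the same for all $N>i$. We call these coefficients $a_i(m,n)$ and $c_i(U)$. In particular $a_0=\Sg_m(n)-1$, $b_0=1$ and $c_0=0$.

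We claim that, for all $N>i$,
\begin{equation}\label{matching}
c_i-c_i^N\ll U^{i-N}\quad(U\ge1),\qquad a_i-a_i^N\ll m^{i-N}.
\end{equation}
We prove the first bound by induction on $i$, and may suppose that $U$ is large. Let $N'\ge N$. For small $\xi$ we have $R''_{N'}-R''_{i+1}\ll P^{-i-1}$. Hence, for $P\ge C(1+U)^C$,
$$R-\Sigma_{N'}=\sum_{h\le i}(c_h-c_h^{N'})P^{-h}+O(U^CP^{-i-1}),$$
where $C$ depends on $i$ but not on $N'$. Take $P=U^\ell$ with an integer $\ell\ge C+N$, and then take $N'=i\ell+N$. Now $V\asymp U$, so the left side is $O(U^{-N'})$ by (\ref{outer}). The terms with $h<i$ are $O(U^{-N'})$ by the inductive hypothesis. Therefore
$$c_i-c_i^{N'}\ll U^{i\ell-N'}+U^{C-\ell}\ll U^{-N}.$$
Since $c_i^{N'}-c_i^N\ll U^{i-N}$, the first bound follows. The same argument with $R'_N$ proves the second bound for $n=m^{k\ell+1}$, where $P\asymp m^\ell$ and $V\asymp m$. It then holds for every $n$, because a change of $n$ alters a series of singular type by $O(e^{-cm})$.

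Taking $N=i+1$ in (\ref{matching}) gives the bounds for $a_i$ and $c_i$ stated in the theorem. It remains to show that
\begin{equation}\label{composite}
R=\sum_{i\le J+1}(a_i+b_i+c_i)P^{-i}+O(P^{-J-1})
\end{equation}
for $m\ge(J+1)m_k$. Note that this implies $m\ge(J+2)m_k/2$. Let $\delta>0$ be small in terms of $k$ and $J$.

If $m\le P^\delta$, take $N=I=J+2$. Tameness of $R'_N$ gives (\ref{composite}) with $c_i^N$ in place of $c_i$. Here $U\asymp P$, so $(c_i-c_i^N)P^{-i}\ll P^{-N}$ by (\ref{matching}).

If $U\le P^\delta$, we use $R''_N$ in the same way. Here $m\gg P$, so $(a_i-a_i^N)P^{-i}\ll P^{-N}$.

In the remaining case $V\gg P^\delta$, and (\ref{composite}) follows from (\ref{outer}) and (\ref{matching}) with $N$ sufficiently large.

The term $i=0$ in (\ref{composite}) is $\Sg_m(n)$, and the term $i=J+1$ is $O(P^{-J-1})$. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{exact}}

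Let $\tilde p(n,m)$ be the number in question. It counts the solutions of $n=\sum_{i\le m}(x_i^k-1)$ with $1\le x_1\le\dots\le x_m$. So the parts $0,1,2^k,\dots$ are replaced by $0,2^k-1,3^k-1,\dots$, and $\Psi$ and $\theta$ are replaced by
$$\widetilde\Psi(u,\tau)=\Psi^+(u-\tau,\tau),\qquad\tilde\theta(\tau)=e^\tau(\theta(\tau)-1).$$
We check the effect of this on each lemma.

Lemma \ref{near origin}(a) holds with new constants, of which $e_{-1}=\gamma$ and $e_0=-\frac12$. Put
$$\widetilde D(w)=\prod_{x\ge2}\Big(1+\frac w{x^k-1}\Big),\qquad\varpi=\prod_{x\ge2}(1-x^{-k}),$$
so that $D(w-1)=\varpi w\widetilde D(w)$. Replace $u$ by $u-\tau$ in Lemma \ref{near origin}(b), and expand in $\tau$. For $|u|\le\frac12$ this gives
$$\widetilde\Psi(u,\tau)=\frac{(2\pi)^{-k/2}\tau^{3/2}}{\varpi u\widetilde D(u/\tau)}\exp\bigg(\sum_{-1\le l<N}\tilde g_l(u)\tau^{l\kappa}+O\big(|\tau|^{N\kappa}\big)\bigg),$$
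where $\tilde g_{-1}=g_{-1}$, and $\tilde g_0=g_0-\chi$ again vanishes at $0$. Lemma \ref{weyl} holds because $|\tilde\theta(\tau)|=|\theta(\tau)|+O(1)$ when $\Re\tau=1/X$. Lemma \ref{tails} holds for the product over $x\ge2$, by the same proof with $x^k-1$ in place of $x^k$.

Lemma \ref{middle} therefore holds with $\omega M_0$ in place of $M_0$, the extra factor coming from $e_0$.

In Lemma \ref{many}, the bounds (\ref{size}) and (\ref{moments}) hold for $\widetilde D$, because $\widetilde D(w)\ge D(w)/(1+w)$ for $w\ge0$. The factor $s^{1/2}$ in $\mathcal G$ becomes $s^{3/2}$. We obtain (\ref{inner}) with $M_1/(\varpi X)$ in place of $M_1$, and with $F$ replaced by
$$\widetilde F(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{e^{tw}\,dw}{w\widetilde D(w)}=\varpi e^tF'(t).$$
This is the distribution function of $\sum_{x\ge2}E_x/(x^k-1)$, so it is positive and increasing. Set
$$\widetilde K(U)=\frac{e^tF'(t)}{U^kF(t)}K(U).$$
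Since $U^k=\omega X$, the identity (\ref{M large}) remains true when $M_0,K,M_1,F$ are replaced by $\omega M_0$, $\widetilde K$, $M_1/(\varpi X)$, $\widetilde F$. The last paragraph of the proof of Lemma \ref{many} now shows that $\widetilde K$ has an expansion $1+\sum\tilde d_jU^{-j}$, and that $\tilde p/(\omega M_0\widetilde K)$ is tame in $U$ with leading coefficient $1$.

In Lemma \ref{few}, the factor $K$ in (\ref{M small}) becomes $\omega\widetilde K$, which is again tame in $m$ with polynomial coefficients beginning with $1$. On a major arc we have $\tilde\theta(j\tau)=e(-ja/q)e^{j\tau_0}(\theta(j\tau)-1)$. So (\ref{major}) holds with new coefficients $f_i\ll q^i$, and $f_0$ is multiplied by $e(-ja/q)$. The leading coefficient becomes $\Sg_m(n+m)$.

Thus $\tilde p\,\Gamma^*(m)\Gamma^*(m/k)/(\omega M_0\widetilde K)$ is tame in $m$, is tame in $U$, and has an expansion of the form (\ref{outer}). These are the only properties of $R$ used to deduce (\ref{composite}), and Theorem \ref{exact} follows.

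\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{waring}]
Theorem \ref{main} with $J=0$ covers all but finitely many $m$, so we may fix $m>s$. Let $N=n^{1/k}$ and $f(\Theta)=\sum_{0\le x\le N}e(\Theta x^k)$. The hypothesis and Weyl's inequality save a power of $N$ on the minor arcs in Waring's problem. With the major arc formula \cite[Theorem 4.4]{Vaughan}, this shows that the number of ordered representations by positive $k$-th powers is $m!\,H(\Sg_m(n)+O(n^{-\delta}))$. By H\"older's inequality, the number of representations with a zero or a repeated entry is
$$\ll\int_0^1\big(|f(\Theta)|+|f(2\Theta)|\big)|f(\Theta)|^{m-2}\,d\Theta\ll\Big(\int_0^1|f|^m\Big)^{1-1/m}\ll N^{(m-k)(1-1/m)+\varepsilon}.$$
Hence $p^k(n,m)=H(\Sg_m(n)+O(n^{-\delta}))$ for some $\delta>0$. Finally, $M(n,m)=H(1+O(n^{-\kappa}))$ by (\ref{M small}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{difference}]
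We first show that, as $m,n\to\infty$,
\begin{equation}\label{ratio}
\frac{p^k(n+1,m)-p^k(n,m)}{p^k(n,m)}=\frac{1+o(1)}X+\Sg_m(n+1)-\Sg_m(n)+o(\varrho^m).
\end{equation}
By (\ref{gauss}) and (\ref{beta}) we have $\Sg_{m,i}(n+1)-\Sg_{m,i}(n)\ll m^{2i}\varrho^m$. Let $\delta>0$ be small. If $m\le P^\delta$, apply (\ref{few expansion}) with $I=k+1$ to $n$ and to $n+1$. The factor multiplying $\Sg_{m,i}$ is $H$ for $i=0$ and is $O(HP^{-i})$ in general. On passing to $n+1$ it is multiplied by $1+(1+o(1))/X$. This gives (\ref{ratio}).

If $m>P^\delta$, then $\varrho^m=o(1/X)$. We obtain $X(p^k(n+1,m)-p^k(n,m))$ by inserting the factor $X(e^\tau-1)$ in (\ref{cauchy}). This factor is $O(X)$, so the regions discarded in Lemmas \ref{middle} and \ref{many} remain negligible. In Lemma \ref{middle} it is $1+o(1)$ on the box. In Lemma \ref{many} it is $1+O(ZP^{-1/2})$, which by (\ref{moments}) causes a relative error $O((1+U)^CP^{-1/2})$. Using the first lemma when $U>P^\delta$ and the second otherwise, we obtain (\ref{ratio}) again.

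If $m\ge\log n/\log(1/\varrho)$, then $\varrho^m\le1/n=o(1/X)$, and the first assertion follows. In the second range, $1/X\asymp m/n=o(\varrho^m)$. The right side of (\ref{ratio}) is then $\varrho^m(T_m(n)+o(1))$, where
$$T_m(n)=\sum\Big(\frac{S_k(q,a)}{\varrho q}\Big)^m\big(e(-a/q)-1\big)e(-an/q)$$
is summed over the finitely many fractions at which the maximum $\varrho$ is attained. The function $T_m$ is real and has a period independent of $m$. Its mean is zero, and its mean square is a positive constant. So $T_m(n')\le-c$ for some $n'$ in every period.
\end{proof}

\section{Computing the Coefficients}\label{coefficients}

Each coefficient results from a finite calculation. The function $b_j$ comes from the Gaussian moments in Lemma \ref{middle} and the decomposition (\ref{fractions}). Then $a_j$ is read off from (\ref{M small}) and (\ref{few expansion}), and $c_j$ from (\ref{M large}) and (\ref{inner}). We record the outcome of these last two steps for $j=1$.

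Only the identity and the transpositions contribute to $\beta_1$. With $S=S_k(q,a)/q$,
$$\gamma\beta_1(m,a/q)=mS^{m-1}\sum_{b=0}^{q-1}\Big(\frac12-\frac bq\Big)e\Big(\frac{ab^k}q\Big)+\binom m2S^{m-2}\frac{S_k(q,2a)}{2^\kappa q},$$
and
$$a_1(m,n)+b_1(0)=\frac{\Gamma(\kappa m)\,\Sg_{m,1}(n)}{(\kappa m)^\kappa\,\Gamma(\kappa m-\kappa)}-\bigg(\frac{2m^2+(2^{1+\kappa}-3-\kappa)m}{2^{2+\kappa}\gamma}+d_1\bigg)\Sg_m(n).$$
Both terms on the right have order $m^2$. Their difference is bounded, as (\ref{matching}) requires.

At the other end, let $\varphi(s)=s^{1/2}e^{-\kappa\nu U(s-1)}F(ts)/F(t)$. Then
$$b_1(1)+c_1(U)=-\frac1{2\kappa(1+\kappa)\Lambda}\bigg(\varphi''(1)+(2+\kappa)\varphi'(1)+\frac{(2+\kappa)(1+2\kappa)}{12}+\frac{\nu U}{k-1}\bigg).$$
At $U=0$ we have $\varphi(s)=s^{1/2}$, so the first coefficient in (\ref{unrestricted}) is
$$b_1(1)+c_1(0)=-\frac{11k^2+11k+2}{24(k+1)\Lambda}.$$
This agrees with the value found in \cite{Wright,TWL,OS}.

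\begin{thebibliography}{99}
\bibitem{AA} B.~K. Agarwala and F.~C. Auluck, \emph{Statistical mechanics and partitions into non-integral powers of integers}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 207--216.
\bibitem{BMZ} B.~C. Berndt, A. Malik, and A. Zaharescu, \emph{Partitions into $k$th powers of terms in an arithmetic progression}, Math. Z. \textbf{290} (2018), 1277--1307.
\bibitem{CLM} A. Comtet, P. Leboeuf, and S.~N. Majumdar, \emph{Level density of a Bose gas and extreme value statistics}, Phys. Rev. Lett. \textbf{98} (2007), 070404.
\bibitem{DT} G. Debruyne and G. Tenenbaum, \emph{The saddle-point method for general partition functions}, Indag. Math. \textbf{31} (2020), 728--738.
\bibitem{DR} A. Dunn and N. Robles, \emph{Polynomial partition asymptotics}, J. Math. Anal. Appl. \textbf{459} (2018), 359--384.
\bibitem{Freiman} G.~A. Fre\u{\i}man, \emph{Waring's problem with an increasing number of terms} (Russian), Elabuzh. Gos. Ped. Inst. Uchen. Zap. \textbf{3} (1958), 105--119.
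\bibitem{Gafni} A. Gafni, \emph{Power partitions}, J. Number Theory \textbf{163} (2016), 19--42; arXiv:1506.06124.
\bibitem{GH} W.~M.~Y. Goh and P. Hitczenko, \emph{Random partitions with restricted part sizes}, Random Structures Algorithms \textbf{32} (2008), 440--462.
\bibitem{HR} G.~H. Hardy and S. Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.
\bibitem{HT} C.~B. Haselgrove and H.~N.~V. Temperley, \emph{Asymptotic formulae in the theory of partitions}, Proc. Cambridge Philos. Soc. \textbf{50} (1954), 225--241.
\bibitem{HK} M. Holthaus and E. Kalinowski, \emph{The saddle-point method for condensed Bose gases}, Ann. Physics \textbf{276} (1999), 321--360.
\bibitem{DLMF} F.~W.~J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{OS} C. O'Sullivan, \emph{Detailed asymptotic expansions for partitions into powers}, arXiv:2205.13468.
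\bibitem{Richmond} L.~B. Richmond, \emph{Some general problems on the number of parts in partitions}, Acta Arith. \textbf{66} (1994), 297--313.
\bibitem{Szekeres} G. Szekeres, \emph{Some asymptotic formulae in the theory of partitions (II)}, Quart. J. Math. Oxford (2) \textbf{4} (1953), 96--111.
\bibitem{TWL} G. Tenenbaum, J. Wu, and Y. Li, \emph{Power partitions and saddle-point method}, J. Number Theory \textbf{204} (2019), 435--445; corrected version, arXiv:1901.02234.
\bibitem{VD} M. Van Dyke, \emph{Perturbation Methods in Fluid Mechanics}, Academic Press, 1964.
\bibitem{Vaughan} R.~C. Vaughan, \emph{The Hardy-Littlewood Method}, 2nd ed., Cambridge University Press, 1997.
\bibitem{Squares} R.~C. Vaughan, \emph{Squares: additive questions and partitions}, Int. J. Number Theory \textbf{11} (2015), 1367--1409.
\bibitem{VW} R.~C. Vaughan and T.~D. Wooley, \emph{The asymptotic formula in Waring's problem: higher order expansions}, J. Reine Angew. Math. \textbf{742} (2018), 17--46.
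\bibitem{Wooley} T.~D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. London Math. Soc. (3) \textbf{118} (2019), 942--1016.
\bibitem{Wright} E.~M. Wright, \emph{Asymptotic partition formulae, III. Partitions into $k$-th powers}, Acta Math. \textbf{63} (1934), 143--191.
\bibitem{Zagier} D. Zagier, \emph{Power partitions and a generalized eta transformation property}, Hardy-Ramanujan J. \textbf{44} (2021), 1--18.
\end{thebibliography}

\end{document}
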